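# Which Type Spaces Admit Infinite Separations Between Simple and Optimal Mechanisms?

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller offers $k$ items to one additive buyer with correlated values. The optimal revenue can be infinite while the grand bundle earns only a finite amount (Briest et al.; Hart and Nisan). Psomas, Schvartzman and Weinberg traced every such separation to a sequence of valuations with infinite *MenuGap*, and asked for a transparent description of these sequences.

Our first main result answers their question. MenuGap is finite exactly when the sequence can be partitioned into finitely many subsequences whose directions travel a finite distance. The cost of the best partition lies between MenuGap and five times its square, for every $k$, and the exponent is optimal.

Our second main result classifies all type spaces. A set of valuations supports an infinite separation if and only if its large valuations cannot be covered by finitely many tubes of finite angular size. Moreover, the worst-case ratio of optimal to bundling revenue on large valuations converges to *exactly* the least number of such tubes. In particular, the limit is always an integer or infinite.

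## 1 Introduction

Suppose a seller has $k$ items and faces one additive buyer, whose values are drawn from a known prior $\mathcal D$. For one item, a posted price is optimal [Mye81]. For independent items, the better of item pricing and grand bundling is a constant-factor approximation [BILW14]. Correlation destroys every guarantee of this kind. Already for two items, the optimal revenue $\mathrm{Rev}(\mathcal D)$ can be infinite while the bundling revenue $\mathrm{BRev}(\mathcal D)$ is finite [BCKW15, HN19]. No finite menu then earns a positive fraction of the optimum.

Psomas, Schvartzman and Weinberg [PSW22] asked what such priors must look like. They showed that the support must contain a sequence of infinite MenuGap, the quantity behind the construction of [HN19]. This leaves two questions. First, MenuGap is itself an optimization over all sequences of lotteries, and [PSW22] pose the problem of describing more simply when it is infinite. Second, their condition on the support is far from sufficient: the square $[1,2]^2$ satisfies it, but carries no infinite separation.

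We settle both questions. Theorem 5 characterizes the sequences of infinite MenuGap. Theorem 7 characterizes the type spaces that carry an infinite separation, and gives an exact formula for the asymptotic gap on every type space. Neither criterion mentions prices, lotteries or incentives.

Section 2 fixes notation and Section 3 states the results. The remaining sections contain the proofs.

## 2 Preliminaries

A type is a nonzero vector $v\in\mathbb R^k_{\ge0}$, with $k\ge2$. We write $|\cdot|$ for the $\ell_1$ norm, so $|v|$ is the value of the grand bundle. The *direction* of $v$ is $\hat v=v/|v|$, a point of the probability simplex $\Delta$. On $\Delta$ we use the distance
$$d(x,y)=\tfrac12|x-y|=\max_{q\in[0,1]^k}q\cdot(x-y)\le 1 .$$
The coordinatewise positive and negative parts of a vector $r$ are $r^+$ and $r^-$.

A mechanism is a menu of options $(q,p)\in[0,1]^k\times\mathbb R_{\ge0}$ that includes $(0,0)$. Nonnegative prices are without loss [HN19]. Type $v$ picks an option maximizing $v\cdot q-p$ and pays $p(v)$. Then $\mathrm{Rev}(\mathcal D)$ is the supremum of $\mathbb E[p(v)]$ over mechanisms, and $\mathrm{BRev}(\mathcal D)=\sup_r r\Pr[|v|\ge r]$. A menu of size $m$ earns at most $m\,\mathrm{BRev}(\mathcal D)$ [HN19]. We call $\mathcal D$ an *infinite separation* if $\mathrm{BRev}(\mathcal D)<\infty=\mathrm{Rev}(\mathcal D)$.

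### Brief Overview of MenuGap

**Definition 1** ([HN19, PSW22]). For a sequence of types $X=(x_i)_{i=1}^N$, let
$$\mathrm{MenuGap}(X)=\sup_{Q}\sum_{i=1}^N\ \min_{0\le j<i}\,(q_i-q_j)\cdot\hat x_i ,$$
where $Q=(q_i)_{i=0}^N$ ranges over sequences in $[0,1]^k$ with $q_0=0$. The $i$-th summand is the *gap* of $i$.

**Observation 2.** Passing to a subsequence cannot increase MenuGap. If $X$ is partitioned into subsequences, then $\mathrm{MenuGap}(X)$ is at most the sum of their MenuGaps.

*Proof.* Given $Q$ for a subsequence, let each omitted index $i$ copy an earlier $q_j$ maximizing $q_j\cdot x_i$. Its gap is zero, and no other gap changes. The second statement holds because deleting indices can only increase the remaining gaps. ∎

By the same argument, we may assume all gaps are nonnegative, and the MenuGap of an infinite sequence is the supremum over its finite prefixes. Also, $\mathrm{MenuGap}(X)\ge1$.

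## 3 Our Results

We begin with a simple way for MenuGap to be small.

**Definition 3.** The *length* of a sequence of types is $\sum_i d(\hat x_i,\hat x_{i+1})$. Let $\mathrm{Split}(X)$ be the infimum of $m+L$ over all partitions of $X$ into $m<\infty$ subsequences of total length $L$.

**Observation 4.** $\mathrm{MenuGap}(X)\le \mathrm{Split}(X)$.

*Proof.* By Observation 2, it suffices to treat one finite sequence of length $L$. Its gaps sum to at most
$$\sum_{i=1}^N(q_i-q_{i-1})\cdot\hat x_i=q_N\cdot\hat x_N+\sum_{i<N}q_i\cdot(\hat x_i-\hat x_{i+1})\le1+L.\qquad∎$$

Our first main result says that MenuGap cannot be small for any other reason.

**Theorem 5.** For every $k$ and every finite or infinite sequence $X$,
$$\mathrm{MenuGap}(X)\le\mathrm{Split}(X)\le5\,\mathrm{MenuGap}(X)^2 .$$
In particular, $\mathrm{MenuGap}(X)$ is finite if and only if $X$ can be partitioned into finitely many subsequences of finite length. Moreover:

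- (a) If $m$ is an integer and $\mathrm{MenuGap}(X)\le G<m+1$, then $X$ can be partitioned into at most $m$ subsequences of total length at most $4G^2(m+1)/(m+1-G)$.
- (b) The exponent $2$ is optimal, even for $k=2$.

For example, the directions of a sequence of finite length converge. So every sequence whose directions have infinitely many limit points has infinite MenuGap, however it is ordered.

We next turn to type spaces. Here the order is supplied by the magnitude of the types.

**Definition 6.** Let $S$ be any nonempty set of types, and let $S_{\ge R}=\{v\in S:|v|\ge R\}$.

- $\mathrm{Gap}(S)$ is the supremum of $\mathrm{Rev}(\mathcal D)/\mathrm{BRev}(\mathcal D)$ over priors concentrated on a Borel subset of $S$ with $\mathrm{BRev}(\mathcal D)<\infty$.
- The $j$-th *shell* is $S_j=\{v\in S:2^{j-1}<|v|\le2^j\}$, for $j\in\mathbb Z$.
- A *cover of $S$ by $m$ tubes* consists of centers $z^1_j,\dots,z^m_j\in\Delta$ and radii $\rho_j\ge0$ such that $\min_a d(\hat v,z^a_j)\le\rho_j$ for all $j$ and all $v\in S_j$. Its *size* is
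$$\sum_{j\in\mathbb Z}\Big(\rho_j+\sum_{a=1}^m d(z^a_j,z^a_{j+1})\Big).$$
- $\mathrm{Cover}(S)$ is the infimum of $m+\text{size}$ over all covers.
- $\mathrm{Tubes}(S)$ is the least $m$ for which $S_{\ge1}$ has a cover of finite size, or $\infty$ if there is none.

**Theorem 7.** There is an absolute constant $C$ such that, for every $k$ and every $S$:

- (a) $S$ carries an infinite separation if and only if $\mathrm{Tubes}(S)=\infty$.
- (b) If $S$ is unbounded, then $\displaystyle\lim_{R\to\infty}\mathrm{Gap}(S_{\ge R})=\mathrm{Tubes}(S)$.
- (c) $\mathrm{Gap}(S)/4\le\mathrm{Cover}(S)\le C\,\mathrm{Gap}(S)^3$.

Part (b) shows that the asymptotic gap takes only the values $1,2,3,\dots,\infty$. Since $C$ does not depend on $k$, part (c) also applies as the number of items grows. On a family of type spaces, bundling is a constant-factor approximation for all priors exactly when Cover is bounded. It is a $\mathrm{poly}(k)$-approximation exactly when Cover is at most $\mathrm{poly}(k)$.

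As an illustration, let $S=\{v_1\ge3,\ 0\le v_2\le v_1/(\ln v_1)^\alpha\}$. The directions in shell $j$ fill an interval of length $\Theta(j^{-\alpha})$. If $\alpha>1$, one tube suffices, so bundling is asymptotically optimal for every prior. If $\alpha\le1$, any $m$ tubes need radii $\Omega(1/(mj))$, so $S$ carries an infinite separation.

Appendix A proves two further consequences. The first says that infinite separations are always visible with two items. The second says that they cannot be algebraic.

**Corollary 8.** $S$ carries an infinite separation if and only if, for some item $a$, the two-item type space $\{(v_a,|v|-v_a):v\in S\}$ does.

**Corollary 9.** For all $k$ and $s$ there is a constant $C_{k,s}$ with the following property. If $\mathcal D$ has a density whose graph is a Boolean combination of at most $s$ polynomial inequalities of degree at most $s$, then $\mathrm{Rev}(\mathcal D)\le C_{k,s}\mathrm{BRev}(\mathcal D)$.

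Appendix B extends Theorem 7(a) and (b), unchanged, to arbitrary monotone valuations. This includes the unit-demand model of [BCKW15].

Finally, the second main theorem of [PSW22] asserts that MenuGap can be infinite while its restriction AlignGap is finite. The sequence given in their arXiv version does not have this property. Section 6 explains why, and uses Theorem 5 to show that the assertion is nevertheless true.

**Proposition 10.** There is a two-item sequence $X$ with $\mathrm{AlignGap}(X)<4$ and $\mathrm{MenuGap}(X)=\infty$.

### Additional Related Work

Earlier positive results for correlated values restrict the prior or the mechanism. Examples are smoothed priors [PSW19], Markov random fields [CO21], and buy-many constraints [AKLS22]. Armstrong [Arm96] and Haghpanah and Hartline [HH21] decompose priors into one-dimensional paths, and we use this idea for Corollary 9. We know of no earlier classification of type spaces.

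Several of our tools are borrowed. Lemma 11 is a flow duality in the style of [CDW16]. Lemmas 14 and 15 adapt the revenue formula and the construction of [HN19], and Lemma 14 is close to the first theorem of [PSW22]. The sum of pairwise distances is a classical potential for server problems, and the matching formulation of offline servers is also classical; see [CKPV91]. Movement bounds for averaging systems [Cha11] and Sonin's decomposition of finite Markov chains [Son08] are similar in spirit to Proposition 13. The new steps are to show that the optimal revenue dual has short total length, and to pass from sequences to sets using an online algorithm.

## 4 A Converse to Observation 4: Small MenuGap Forces a Short Partition

This section proves Theorem 5. We first write MenuGap as a minimum over flows. We then show that an optimal flow is short, and round it to a partition. Until Section 4.3, $X$ is finite, each $x_i$ is normalized to lie in $\Delta$, and $G=\mathrm{MenuGap}(X)$.

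### 4.1 Writing MenuGap as a Flow

A *flow* consists of numbers $\lambda_{ij}\ge0$, for $0\le j<i\le N$, with $\sum_{j<i}\lambda_{ij}=1$ for every $i$. For $1\le t\le N$, put
$$r_t=x_t-\sum_{i>t}\lambda_{it}x_i,\qquad s_t=\sum_{i>t}\lambda_{it}.$$
Summing the coordinates of $r_t$ gives
$$1-s_t=|r_t^+|-|r_t^-|.\tag{1}$$

**Lemma 11.** $G=\min_\lambda\sum_t|r_t^+|$.

*Proof.* By definition,
$$G=\max_Q\min_\lambda\sum_{i}\sum_{j<i}\lambda_{ij}(q_i-q_j)\cdot x_i=\max_Q\min_\lambda\sum_tq_t\cdot r_t.$$
The objective is bilinear and both domains are compact and convex, so we may exchange the maximum and the minimum. The maximum of $q_t\cdot r_t$ over $[0,1]^k$ is $|r_t^+|$. ∎

Fix an optimal flow, and define measures on $\Delta$ by
$$\mu_t=\sum_{i\ge t}\Big(\sum_{j<t}\lambda_{ij}\Big)\delta_{x_i},\qquad \nu_t=\sum_{i>t}\lambda_{it}\delta_{x_i}.$$
Then $\mu_{N+1}=0$. For $t\le N$, the coefficient of $\delta_{x_t}$ in the first sum is $1$. So for a nonnegative measure $\alpha_t$,
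$$\mu_t=\alpha_t+\delta_{x_t},\qquad \mu_{t+1}=\alpha_t+\nu_t.\tag{2}$$

**Claim 12.** Every $\mu_t$ has mass at most $G$, and $\sum_t|r_t|\le2G$.

*Proof.* By (1) and (2), the mass of $\mu_t$ is $\sum_{u\ge t}(|r_u^+|-|r_u^-|)\le G$. The mass of $\mu_1$ is nonnegative, so $\sum_u|r_u^-|\le\sum_u|r_u^+|=G$. ∎

### 4.2 Bounding the Length of the Flow

The dual objective charges nothing when the atom at $x_t$ splits into a measure with the same mass and mean, however far the pieces travel. The key point is that such a split must increase the sum of pairwise distances, which is bounded.

**Proposition 13.** $\displaystyle\sum_{1\le j<i\le N}\lambda_{ij}\,d(x_i,x_j)\le4G^2$.

*Proof.* Write $\langle\alpha,\beta\rangle=\iint d(x,y)\,\alpha(dx)\,\beta(dy)$. The sum in the statement is $\sum_t\langle\delta_{x_t},\nu_t\rangle$. For every $y\in\Delta$,
$$x_t-y=\sum_{i>t}\lambda_{it}(x_i-y)+r_t-(1-s_t)y .$$
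By (1), $|1-s_t|\le|r_t|$. The triangle inequality therefore gives
$$d(x_t,y)\le\langle\nu_t,\delta_y\rangle+|r_t|.\tag{3}$$
Let $E_t=\langle\mu_t,\mu_t\rangle$. Then
$$\begin{aligned}
E_{t+1}-E_t&=2\big(\langle\nu_t,\alpha_t\rangle-\langle\delta_{x_t},\alpha_t\rangle\big)+\langle\nu_t,\nu_t\rangle\\
&\ge-2\,\mathrm{mass}(\alpha_t)\,|r_t|+\langle\delta_{x_t},\nu_t\rangle-\mathrm{mass}(\nu_t)\,|r_t|\\
&\ge\langle\delta_{x_t},\nu_t\rangle-2G|r_t|.
\end{aligned}$$
The first line expands (2). The second integrates (3), once against $\alpha_t$ and once against $\nu_t$. The third uses that $\alpha_t+\nu_t=\mu_{t+1}$ has mass at most $G$.

Now sum over $t$. Since $E_{N+1}=0\le E_1$, Claim 12 yields
$$\sum_t\langle\delta_{x_t},\nu_t\rangle\le2G\sum_t|r_t|\le4G^2.\qquad∎$$

### 4.3 Wrapping Up

*Proof of Theorem 5, except (b).* First let $X$ be finite. Form a bipartite graph with two copies of $\{1,\dots,N\}$, joining $j$ on the left to $i$ on the right whenever $j<i$. A matching with $e$ edges gives each index at most one successor and at most one predecessor. It thus partitions $X$ into $N-e$ subsequences, whose total length is the sum of $d(x_i,x_j)$ over the matched pairs.

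The weights $\lambda_{ij}/\max\{1,s_j\}$ form a fractional matching. The bipartite matching polytope is integral, so they are the edge probabilities of a random matching. By (1), the expected number of subsequences is
$$\sum_j\big(1-\min\{1,s_j\}\big)\le\sum_j|r_j^+|=G.$$
By Proposition 13, their expected total length is at most $4G^2$. Hence $\mathrm{Split}(X)\le G+4G^2\le5G^2$.

If $G<m+1$, Markov's inequality shows that there are at most $m$ subsequences with probability at least $1-G/(m+1)$. Conditioning on this event proves (a), since the bound in (a) is increasing in $G$.

Now let $X$ be infinite with finite MenuGap. By Observation 2, every prefix has a partition obeying the required bound. These partitions are colorings with a bounded number of colors, and the bound survives restriction to a shorter prefix. König's lemma gives a coloring of $X$ that obeys the bound on every prefix. ∎

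*Proof of Theorem 5(b).* Identify $(\theta,1-\theta)$ with $\theta\in[0,1]$. Fix $n$ and let $h=1/(2n)$. For $s\in[0,1]$, the *round* at $s$ lists the $2n$ points
$$\theta_b(s)=\begin{cases}(b-s)h&b\text{ odd},\\(b-1+s)h&b\text{ even},\end{cases}\qquad b=1,\dots,2n.$$
Starting at $0$, let $s$ sweep between $0$ and $1$ in steps of $1/n$, for $n^2$ sweeps of alternating direction. Let $X$ list the resulting rounds.

We build a flow between consecutive rounds. When $s$ increases, each pair $(\theta_b,\theta_{b+1})$ with $b$ odd spreads symmetrically about $bh$. The old pair is then the image of the new pair under a doubly stochastic $2\times2$ matrix. Using its entries as flow gives $r_t=0$ for both old points.

When $s$ decreases, the same holds for the pairs with $b$ even and $b<2n$. We link $\theta_1$ and $\theta_{2n}$ to their own next positions, at a cost of $2h$ per sweep. Points of the first round have $\lambda_{i0}=1$, and the last round costs $2n$. By Lemma 11,
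$$\mathrm{MenuGap}(X)\le2n+2hn^2=3n.$$

The upward sweeps form at least $n^2/2$ disjoint blocks of $X$. Each visits all $2n^2+1$ multiples of $1/(2n^2)$ in $[0,1]$. So any $m\le n^2$ subsequences have total length at least $(2n^2+1-m)/(2n^2)\ge1/2$ inside each block. Hence $\mathrm{Split}(X)\ge n^2/4$. ∎

## 5 From Sequences to Type Spaces: The Gap Counts Tubes

This section proves Theorem 7. We first relate $\mathrm{Gap}(S)$ to the MenuGap of increasing sequences in $S$. Theorem 5 partitions each such sequence, but the partitions need not be consistent with one another. The main step is to combine them into a single cover of $S$.

### 5.1 Connecting Revenue to Increasing Sequences

**Lemma 14.** Let $t\ge1$ be an integer. Suppose that every finite sequence in $S$ with increasing norms and at most $t$ points per shell has MenuGap at most $G$. Then $\mathrm{Gap}(S)\le2^{1/t}G$. Consequently, if $S$ has a cover by $m$ tubes of size $\sigma$, then
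$$\mathrm{Gap}(S)\le2^{1/t}(m+2t\sigma).\tag{4}$$

*Proof.* Let $c=2^{1/t}$, and fix a prior on $S$ and a mechanism. By monotone convergence, it suffices to bound the revenue from types with $c^a<|v|\le c^b$, for integers $a<b$. Put $P_a=0$ and
$$P_i=\sup\{p(v):v\in S,\ c^a<|v|\le c^i\}\le c^i,$$
where an empty supremum is $0$. This revenue is at most
$$\sum_{i=a+1}^b(P_i-P_{i-1})\Pr[|v|>c^{i-1}]\le c\,\mathrm{BRev}(\mathcal D)\sum_{i=a+1}^b\frac{P_i-P_{i-1}}{c^i}.$$

Let $i_1<\dots<i_n$ be the indices with $P_i>P_{i-1}$. Choose $v_\ell\in S$ with $c^{i_\ell-1}<|v_\ell|\le c^{i_\ell}$ whose option $(q_\ell,p_\ell)$ has price arbitrarily close to $P_{i_\ell}$. Then $0=p_0<p_1<\dots<p_n$. For $j<\ell$, incentive compatibility gives
$$v_\ell\cdot(q_\ell-q_j)\ge p_\ell-p_j\ge p_\ell-p_{\ell-1}.$$
Therefore $\sum_\ell(p_\ell-p_{\ell-1})/c^{i_\ell}\le\mathrm{MenuGap}(v_1,\dots,v_n)\le G$. This proves the first statement.

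For (4), partition such a sequence by assigning each point to a tube containing it. By the triangle inequality, the total length is at most the movement of the centers plus $2t\sum_j\rho_j$. Now apply Observation 4. ∎

**Lemma 15.** Let $B>1$, and let $X=(v_i)$ be a finite or infinite sequence with $|v_{i+1}|\ge B|v_i|$. Let $\mathcal D$ be the prior on $X$ with $\Pr[|v|\ge|v_i|]=|v_1|/|v_i|$. Then $\mathrm{BRev}(\mathcal D)=|v_1|$ and
$$\mathrm{Rev}(\mathcal D)\ge(1-1/B)^2\,|v_1|\,\mathrm{MenuGap}(X).$$

*Proof.* The value of BRev is immediate. Fix a finite prefix and a sequence $Q$ with gaps $g_i\ge0$. Put $p_i=|v_i|g_i$ and $p_0=0$. Call $i\ge1$ a *record* if $p_i>p_j$ for all $0\le j<i$.

For a small $\eta>0$, offer $(q_i,(1-\eta)p_i)$ for each record $i$. If $i$ is a record, then $v_i\cdot(q_i-q_j)\ge p_i$ for all $j<i$. So $v_i$ strictly prefers its own option to every earlier one, and pays at least $(1-\eta)p_i$. Its probability is at least $(1-1/B)|v_1|/|v_i|$. The revenue is thus at least
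$$(1-\eta)(1-1/B)\,|v_1|\sum_{i\text{ record}}g_i.$$

If $i$ is the last record with $i\le\ell$, then $p_\ell\le p_i$, so $g_\ell\le B^{i-\ell}g_i$. Indices before the first record have gap zero. Hence the records carry at least a $1-1/B$ fraction of $\sum_\ell g_\ell$. Let $\eta\to0$ and take suprema. ∎

In particular, for $B\ge2$, Lemmas 14 and 15 and Theorem 5 show that this prior is an infinite separation exactly when $\mathrm{Split}(X)=\infty$.

### 5.2 Building a Cover via Online Servers

In the $m$-server problem, $m$ servers occupy points of a metric space. Requests arrive one at a time, and a server must move to each requested point. The cost is the total distance moved. We use the following published bound.

**Theorem 16** ([KP95, EFKR10]). In every metric space and from every initial configuration, the deterministic online work function algorithm costs at most $4m-2$ times the offline optimum from that configuration, with no additive term.

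Call a sequence in $S$ *$K$-sparse* if its shell index increases by at least $K$ at each step. Its norms then grow by a factor of at least $2^{K-1}$ per step.

**Proposition 17.** Suppose every finite $K$-sparse sequence in $S$ can be partitioned into at most $m$ subsequences of total length at most $L$. Then $S$ has a cover by $m$ tubes of size at most $28Km(m+L)$.

*Proof.* First assume that only finitely many shells are nonempty. Run the algorithm of Theorem 16 in $(\Delta,d)$, starting from any $m$ distinct points. Its servers will be the centers of the tubes, and we choose the requests adaptively.

Let $j_0$ be the lowest shell not yet processed, initially the lowest nonempty one. Let $Z$ be the current set of server positions. For $i\ge j_0$, put
$$e_i=\sup_{v\in S_i}\ \min_{z\in Z}d(\hat v,z),$$
with $e_i=0$ for empty shells. If all $e_i$ vanish, use centers $Z$ and radius zero for all remaining shells, and stop. Otherwise:

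1. Choose $j\ge j_0$ maximizing $2^{-j/K}e_j$.
2. For $j_0\le i<j+K$, use centers $Z$ and radius $\rho_i=e_i$.
3. Request $\hat v$, for some $v\in S_j$ whose direction is at distance at least $e_j/2$ from $Z$.
4. Set $j_0=j+K$ and repeat.

Below the lowest nonempty shell, use the initial centers and radius zero. The result is a cover. By the choice of $j$, the radii assigned in one iteration sum to at most
$$e_j\sum_{i<j+K}2^{(i-j)/K}=\frac{2e_j}{2^{1/K}-1}\le3Ke_j .$$
The algorithm pays at least $e_j/2$ in that iteration. So if its total cost is $A$, the radii sum to at most $6KA$. The centers move a total distance of at most $A$.

The requested types form a $K$-sparse sequence. Assigning one server to each of its subsequences gives an offline solution of cost at most $m+L$. Hence $A\le4m(m+L)$, and the size is at most $7KA\le28Km(m+L)$.

For general $S$, apply this to the shells with $|j|\le J$. Centers and radii lie in compact sets, so they converge pointwise along a subsequence as $J\to\infty$. The covering condition passes to the limit, and the size bound follows from Fatou's lemma. ∎

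### 5.3 Wrapping Up

*Proof of Theorem 7(c).* Inequality (4) with $t=1$ gives $\mathrm{Gap}(S)\le4\,\mathrm{Cover}(S)$.

For the other inequality, let $G=\mathrm{Gap}(S)<\infty$, and note that $G\ge1$. By Lemma 15, every $2$-sparse sequence in $S$ has MenuGap at most $4G$. By Theorem 5(a), it can be partitioned into at most $m=\lfloor8G\rfloor$ subsequences of total length at most $128G^2$. Proposition 17 now gives $\mathrm{Cover}(S)=O(G^3)$, with an absolute constant. ∎

*Proof of Theorem 7(b).* Let $G_R=\mathrm{Gap}(S_{\ge R})$, which is nonincreasing in $R$.

Suppose $G_R<\infty$, and let $m=\lfloor G_R\rfloor$. Choose $K\ge2$ so large that
$$G':=\frac{G_R}{(1-2^{1-K})^2}<m+1.$$
By Lemma 15, every $K$-sparse sequence in $S_{\ge R}$ has MenuGap at most $G'$. By Theorem 5(a), each can be partitioned into at most $m$ subsequences whose total length is bounded independently of the sequence. Proposition 17 gives a finite-size cover of $S_{\ge R}$ by $m$ tubes. Setting $\rho_j=1$ on finitely many shells extends it to $S_{\ge1}$. Thus $\mathrm{Tubes}(S)\le G_R$ for every $R$.

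Conversely, take a finite-size cover of $S_{\ge1}$ by $m$ tubes. Below the shell of norm $R$, freeze the centers and set the radii to zero. This covers $S_{\ge R}$, with size tending to zero as $R\to\infty$. By (4), $\lim_RG_R\le2^{1/t}m$ for every $t$. Let $t\to\infty$. ∎

*Proof of Theorem 7(a).* Suppose $\mathrm{Tubes}(S)<\infty$. Types of norm below $1$ pay at most $1$. By (4), applied to the prior conditioned on $|v|\ge1$, the other types contribute a finite multiple of $\mathrm{BRev}(\mathcal D)$. So $S$ carries no infinite separation.

Suppose $\mathrm{Tubes}(S)=\infty$. Then $S$ is unbounded, and $G_R=\infty$ for every $R$ by (b). By Lemma 14, each $S_{\ge R}$ contains finite increasing sequences with at most one point per shell and arbitrarily large MenuGap. By Observation 2, either the even or the odd shells retain half of this MenuGap.

Concatenating such sequences for rapidly growing $R$ gives an infinite $2$-sparse sequence in $S$ with infinite MenuGap. Lemma 15 turns it into an infinite separation. ∎

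## 6 Separating MenuGap and AlignGap

AlignGap restricts each lottery to be parallel to its type. With $c_0x_0=0$, it is defined in [PSW22] as
$$\mathrm{AlignGap}(X)=\sup_{0\le c_i\le1/\|x_i\|_\infty}\ \sum_i\frac{\max\{0,\mathrm{sgap}_i\}}{|x_i|},\qquad \mathrm{sgap}_i=\min_{0\le j<i}x_i\cdot(c_ix_i-c_jx_j).$$

The upper bound on AlignGap in the arXiv version of [PSW22] uses the inequality $\max\{0,s\}-s\le0$, which fails for $s<0$. In fact their sequence has infinite AlignGap. It consists of Euclidean unit vectors, and it visits every arc of the quarter circle infinitely often.

To see that this suffices, fix $m$ disjoint closed arcs. Inner products between different arcs are at most $1-1/T$ for some integer $T$. In successive rounds $t=1,\dots,T$, select one later point from each arc and give it $c_i=(1+t/T)/2$. Give all other points $c_i=0$. Each of the $mT$ selected points has $\mathrm{sgap}_i\ge1/(2T)$. Hence AlignGap is at least $m/(2\sqrt2)$, for every $m$.

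The remedy is to make the layers shrink.

*Proof of Proposition 10.* For $\ell=1,2,\dots$, let layer $\ell$ list the Euclidean unit vectors at angles $j/\ell^2$, for $j=0,\dots,\ell$. Let $X$ list the layers in order.

The distance between two directions is at least half their angle. So any $m$ subsequences have total length at least $(\ell+1-m)/(2\ell^2)$ inside layer $\ell$. This sum diverges for every $m$, and Theorem 5 gives $\mathrm{MenuGap}(X)=\infty$.

Now fix the $c_i$, which are at most $\sqrt2$. Let $i_1<i_2<\cdots$ be the indices with positive sgap, and let $\varphi_t$ be the angle between $x_{i_{t-1}}$ and $x_{i_t}$. Then $\mathrm{sgap}_{i_1}\le c_{i_1}$, and for $t\ge2$,
$$\mathrm{sgap}_{i_t}\le c_{i_t}-c_{i_{t-1}}\cos\varphi_t\le c_{i_t}-c_{i_{t-1}}+\varphi_t^2/\sqrt2 .$$
The steps inside layer $\ell$ have total angle at most $1/\ell$, and so does the step leaving it. Thus $\sum_t\varphi_t^2\le\sum_\ell2/\ell^2=\pi^2/3$. Since $|x_i|\ge1$, telescoping gives $\mathrm{AlignGap}(X)\le\sqrt2\,(1+\pi^2/6)<4$. ∎

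## 7 Conclusion

A type space carries an infinite separation exactly when finitely many tubes of finite size cannot follow its directions as values grow. When they can, the number of tubes is exactly the asymptotic advantage of optimal mechanisms over bundling.

Two questions remain. First, the best exponent in Theorem 7(c) lies between $2$ and $3$. For the lower bound, place the sequence of Theorem 5(b) in consecutive shells. Then $\mathrm{Gap}\le6n$ by Lemma 14, while $\mathrm{Cover}\ge\mathrm{Split}/2\ge n^2/8$. Second, Theorem 7 concerns the worst prior on a type space. A particular prior may have a small gap because its problematic types are rare. We obtain an exact criterion for individual priors only in the setting of Lemma 15.

## References

- [AKLS22] S. Assadi, V. Kher, G. Li, A. Schvartzman. Fine-grained buy-many mechanisms are not much better than bundling. arXiv:2205.14312.
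- [Arm96] M. Armstrong. Multiproduct nonlinear pricing. *Econometrica*, 1996.
- [BCKW15] P. Briest, S. Chawla, R. Kleinberg, S. M. Weinberg. Pricing lotteries. *J. Econ. Theory*, 2015.
- [BILW14] M. Babaioff, N. Immorlica, B. Lucier, S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. *FOCS*, 2014.
- [CDW16] Y. Cai, N. Devanur, S. M. Weinberg. A duality-based unified approach to Bayesian mechanism design. *STOC*, 2016.
- [Cha11] B. Chazelle. The total $s$-energy of a multiagent system. *SIAM J. Control Optim.*, 2011.
- [CKPV91] M. Chrobak, H. Karloff, T. Payne, S. Vishwanathan. New results on server problems. *SIAM J. Discrete Math.*, 1991.
- [CLR00] G. Comte, J.-M. Lion, J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. *Illinois J. Math.*, 2000.
- [CO21] Y. Cai, A. Oikonomou. On simple mechanisms for dependent items. *EC*, 2021.
- [DM94] L. van den Dries, C. Miller. On the real exponential field with restricted analytic functions. *Israel J. Math.*, 1994.
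- [EFKR10] Y. Emek, P. Fraigniaud, A. Korman, A. Rosén. On the additive constant of the $k$-server work function algorithm. *Inform. Process. Lett.*, 2010.
- [HH21] N. Haghpanah, J. Hartline. When is pure bundling optimal? *Rev. Econ. Stud.*, 2021.
- [HN19] S. Hart, N. Nisan. Selling multiple correlated goods: revenue maximization and menu-size complexity. *J. Econ. Theory*, 2019.
- [KP95] E. Koutsoupias, C. Papadimitriou. On the $k$-server conjecture. *J. ACM*, 1995.
- [Mye81] R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.
- [PSW19] A. Psomas, A. Schvartzman, S. M. Weinberg. Smoothed analysis of multi-item auctions with correlated values. *EC*, 2019.
- [PSW22] A. Psomas, A. Schvartzman, S. M. Weinberg. On infinite separations between simple and optimal mechanisms. arXiv:2205.13039.
- [Son08] I. Sonin. The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems. *IMS Collections*, 2008.

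## A Omitted Proofs

*Proof of Corollary 8.* By Theorem 7(a), it suffices to compare covers. The map $v\mapsto(v_a,|v|-v_a)$ preserves norms and does not increase distances between directions. It therefore sends a finite-size cover to a finite-size cover.

Conversely, suppose all $k$ images of $S_{\ge1}$ have finite-size covers, and choose one tube from each. The first coordinates of their centers form a path $(c_j)$ of finite length in $[0,1]^k$. If $v\in S_j$ maps into all $k$ chosen tubes, then $|\hat v-c_j|$ is at most the sum of the $k$ radii at shell $j$.

Euclidean projection onto $\Delta$ is Lipschitz and fixes $\Delta$. Projecting $(c_j)$ thus gives a tube of finite size containing all such $v$. The finitely many choices of tubes cover $S_{\ge1}$. ∎

*Proof of Corollary 9.* We use two published facts. The volumes of the fibers of a semialgebraic family form a function definable in the structure $\mathbb R_{\mathrm{an,exp}}$ [CLR00]. This structure is o-minimal [DM94]. Consequently, in any definable family of one-variable functions, each member is piecewise monotone with a uniformly bounded number of pieces.

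The densities in question lie in finitely many semialgebraic families, parametrized by a coefficient vector $\xi$. They remain semialgebraic in the coordinates $r=|v|$ and $(x_1,\dots,x_{k-1})$, where $x=\hat v$. The conditional distribution function of $x_i$ given $(r,x_1,\dots,x_{i-1})$ is a ratio of two volumes of fibers. So it and its quantile function are definable, jointly with $\xi$.

Applying these quantile functions in turn gives a definable map $T_\xi(r,\omega)\in\Delta$, with $\omega\in(0,1)^{k-1}$. Set it to a fixed vertex of $\Delta$ wherever the construction is undefined or leaves $\Delta$. If $r$ has the law of $|v|$ and $\omega$ is independent and uniform, then $rT_\xi(r,\omega)$ has law $\mathcal D$.

Each coordinate of $r\mapsto T_\xi(r,\omega)$ lies in $[0,1]$ and has boundedly many monotone pieces. This curve therefore has length at most some $\Lambda=\Lambda(k,s)$. Take $z_j=T_\xi(2^j,\omega)$, and let $\rho_j$ be the length of the curve over shell $j$. This covers $\{rT_\xi(r,\omega):r>0\}$ by one tube of size at most $2\Lambda$.

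Conditioning on $\omega$ does not change the law of $|v|$, so it does not change BRev. Applying (4) for each $\omega$ and averaging gives $\mathrm{Rev}(\mathcal D)\le(2+8\Lambda)\,\mathrm{BRev}(\mathcal D)$. ∎

## B Arbitrary Monotone Valuations

Let a type be a nonzero monotone function $v:2^{[k]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$, and put $|v|=v([k])$. An allocation $q$ is a distribution over bundles, and $v\cdot q$ is its expected value. Let $\Delta$ be the compact set of types with $|v|=1$. Put $\|r\|=\max_A|r(A)|$ and $d(x,y)=\|x-y\|$.

We still have $0\le q\cdot x\le1$ and $q\cdot(x-y)\le d(x,y)\le1$ on $\Delta$. Together with compactness, these are the only properties of the model used in Observations 2 and 4 and in the proofs of Section 5.

In Section 4, Lemma 11 becomes $G=\min_\lambda\sum_t\max_Ar_t(A)$. Also $1-s_t=r_t([k])\le\max_Ar_t(A)$. So the mass of $\mu_t$ and the expected number of subsequences are still at most $G$.

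Since $\sum_tr_t=\sum_i\lambda_{i0}x_i$ is nonnegative, $\sum_t|r_t(A)|\le2G$ for every bundle $A$. Hence $\sum_t\|r_t\|\le2^{k+1}G$. Inequality (3) holds with error term $2\|r_t\|$. Proposition 13 therefore holds with $2^{k+3}G^2$ in place of $4G^2$.

Only the bounds on length have changed. Thus the finiteness criterion of Theorem 5 and parts (a) and (b) of Theorem 7 hold as stated. Part (c) holds with $C=O(2^k)$.
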